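\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the Deroin--Kleptsyn--Navas theorem on non-expandable points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated group of real-analytic circle diffeomorphisms which either is a non-abelian free group acting minimally, or has an exceptional minimal set. Deroin, Kleptsyn and Navas proved that every non-expandable point of the minimal set is fixed by a nontrivial element of $G$. We give a short proof of this theorem, based on a weighted count of group elements at a hyperbolic fixed point. It needs no complex extensions, iterated commutators or local flows, and it handles both kinds of minimal sets at once. For free groups it works in class $C^2$, provided that nontrivial elements have finitely many fixed points.
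\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and results}

The theorem discussed here was designed to attack the following problem of \'E.~Ghys and D.~Sullivan. Throughout, diffeomorphisms preserve the orientation of $\Sc=\mathbb{R}/\mathbb{Z}$, and a minimal set is called \emph{exceptional} if it is a Cantor set.

\begin{question}\label{q:GS}
Consider a finitely generated subgroup of $\Diff^2_+(\Sc)$. If it acts minimally, is the Lebesgue measure ergodic? If it has an exceptional minimal set, is this set Lebesgue-null?
\end{question}

Sullivan's expansion method answers both parts when each point of the minimal set is expanded by some element of the group $G$. To describe the remaining case, put
$$
E(x):=\sup_{g\in G} g'(x)\in[1,\infty],
$$
and call $x$ \emph{non-expandable} if $E(x)=1$. B.~Deroin, V.~Kleptsyn and A.~Navas showed in~\cite{DKN09} that the answers remain affirmative under the following condition.

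\begin{definition}
Let $G\subset\Diff^2_+(\Sc)$ be finitely generated, with no finite orbit and with minimal set $\Lambda$. Suppose that each non-expandable point of $\Lambda$ is a right-isolated fixed point of some element of $G$, and a left-isolated fixed point of some element of $G$. Then $G$ has \emph{property $(\star)$} if $\Lambda=\Sc$, and \emph{property $(\Lambda\star)$} if $\Lambda$ is exceptional.
\end{definition}

In~\cite{DKN}, the same authors verified this condition for two large classes of groups.

\begin{maintheorem}[Deroin--Kleptsyn--Navas]
A finitely generated group $G\subset\Diff^\omega_+(\Sc)$ has
\begin{enumerate}
\item property $(\star)$, whenever it is free of rank at least $2$ and acts minimally;
\item property $(\Lambda\star)$, whenever it has an exceptional minimal set $\Lambda$.
\end{enumerate}
\end{maintheorem}

Question~\ref{q:GS} therefore has an affirmative answer for these groups. Property $(\star)$ is also known for analytic actions of finitely presented one-ended groups with bounded torsion~\cite{FK} and of groups with infinitely many ends~\cite{ends}, and for minimal $C^2$ actions of Thompson's group $T$~\cite{Cz}. The work~\cite{ends} builds on~\cite{DKN}, and so does the construction of ping-pong partitions in~\cite{pingpong}. We know of no proof of the Main Theorem other than the original one.

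Our purpose is to give a simpler proof. We will deduce the Main Theorem from the following statement, in which analyticity does not appear.

\begin{theorem}\label{t:C2}
Let $G\subset\Diff^2_+(\Sc)$ be a free group of finite rank at least $2$, with no finite orbit and with minimal set $\Lambda$. Assume that each nontrivial element of $G$ has finitely many fixed points. Then every $x\in\Lambda$ with $E(x)<\infty$ is fixed by a nontrivial element of $G$.
\end{theorem}

Apart from basic facts on minimal sets and free groups, we quote two classical results, on which~\cite{DKN} also relies. These are the existence of a hyperbolic fixed point (Theorem~\ref{t:Sack}) and, for item 2) only, Ghys' theorem on virtual freeness (Theorem~\ref{t:Ghys}). No statement of~\cite{DKN} is assumed.

\subsection{Outline of the proof and of the article}

For a reduced word $g$, let $S(g,x)$ be the sum of the derivatives at $x$ of all the prefixes of $g$. The map $g$ is nearly affine at distances much smaller than $1/S(g,x)$ from $x$. Hence the \emph{weight}
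$$
w(g,x):=\frac{g'(x)}{S(g,x)}
$$
measures the image of the neighborhood on which $g$ is under control. Fix a hyperbolic fixed point $p\in\Lambda$ of some element of $G$, and let $W_n$ be the sum of the weights $w(g,p)$ over all words of length at most $n$. After the preliminaries of \S\ref{s:prelim}, we prove three statements which together give Theorem~\ref{t:C2}.

\medskip
\noindent\textbf{(A)} Either $W_n$ grows exponentially, or there are $x\in\Lambda$ and a letter $s$ such that $S(g,x)$ is bounded over the words $g$ that do not begin with $s^{-1}$ (\S\ref{s:exp}).

\smallskip
\noindent\textbf{(B)} If $E$ is finite somewhere on $\Lambda$, then $W_n=O(n^2)$ (\S\ref{s:poly}).

\smallskip
\noindent\textbf{(C)} In the second case of (A), $E$ is infinite at every point of $\Lambda$ with trivial stabilizer (\S\ref{s:returns} and \S\ref{s:expand}).
\medskip

A dichotomy of this kind also underlies~\cite{DKN}, where the derivatives themselves are summed, at a non-expandable point. To exploit the growth of those sums, that proof uses closest returns, complex distortion estimates, an argument on rotation numbers, Ghys' iterated commutators~\cite{Ghys93}, and the local flows of Nakai and Rebelo~\cite{Nakai,Rebelo}. Summing weights at $p$ removes all of these steps. Indeed, the infimum of $E$ within distance $\rho$ of $p$ is comparable to $1/\rho$. This forbids elements that resemble a small translation near $p$, at whatever scale, and (B) follows by packing intervals into the circle.

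The second simplification concerns (C). A density argument shows that the intervals on which $S$ is bounded cover $\Lambda$ up to a finite set, and expansion is then read off from a single inequality,~\eqref{e:last}. This replaces the study of adjacent intervals, the first-exit maps and the refined partitions of~\cite[\S3.4]{DKN}. Finally, we let intervals overlap outside $\Lambda$, so that nothing has to be redone for Cantor sets.

Several ingredients are borrowed, although we prove them in full. The tree in \S\ref{s:exp} is that of~\cite[\S3.1]{DKN}. The sets $V_s$ below, and the first-return and cycle arguments of \S\ref{s:returns}, are condensed from~\cite[Lemmas 3.20, 3.22--3.24, 3.29 and 3.30]{DKN}. Producing translations by magnifying at a hyperbolic fixed point is an idea of Rebelo~\cite{Rebelo}. Related counting arguments for locally discrete groups appear in the work of Deroin~\cite{Deroin} and of He, Jiao and Xu~\cite{HJX}.

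\subsection{Where the hypotheses are used}

In the proof of Theorem~\ref{t:C2}, the assumption on fixed points enters only in Lemma~\ref{l:near-p}, and only for elements that fix $p$. Freeness is used throughout. Analyticity serves to make fixed points isolated and, in \S\ref{s:exceptional}, to apply Ghys' theorem. A weakening of the regularity assumption was anticipated in~\cite[\S1.3]{DKN}. We do not address Question~\ref{q:GS} for general $C^2$ actions.

\section{Preliminaries}\label{s:prelim}

In this section and the next, $G\subset\Diff^2_+(\Sc)$ is a free group of finite rank at least $2$ with no finite orbit.

\subsection{Words and control of distortion}

Fix a basis of $G$. Its elements and their inverses are called \emph{letters}. We identify each element of $G$ with a reduced word $g=s_n\cdots s_1$, of length $|g|=n$. Its \emph{first} letter is $s_1$, its \emph{last} letter is $s_n$, and its \emph{prefixes} are the words $g_{[i]}:=s_i\cdots s_1$, $0\le i\le n$, where $g_{[0]}=\id$. We say that $h$ \emph{follows} $g$ if there is no cancellation in the product $hg$. Put
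$$
S(g,x):=\sum_{i=0}^{|g|} g_{[i]}'(x),\qquad w(g,x):=\frac{g'(x)}{S(g,x)}.
$$
If $h$ follows $g$, then $S(hg,x)=S(g,x)+g'(x)\big(S(h,g(x))-1\big)$ by the chain rule. Since $g'(x)\le S(g,x)$, we get
\begin{equation}\label{e:chain}
g'(x)\,S(h,g(x))\le S(hg,x)\le S(g,x)+g'(x)\,S(h,g(x)),
\end{equation}
and also $S(hg,x)\le S(g,x)\,S(h,g(x))$. The latter means that weights are supermultiplicative:
\begin{equation}\label{e:super}
w(hg,x)\ge w(h,g(x))\,w(g,x).
\end{equation}

Choose $b\ge1$ and $C_0\ge1$ such that, for every letter $s$, we have $1/b\le s'\le b$ and $\log s'$ is $C_0$-Lipschitz. For two points $x,y$ of an interval $J$, the chain rule gives Denjoy's estimate
\begin{equation}\label{e:Denjoy}
\Big|\log\frac{g'(y)}{g'(x)}\Big|\le C_0\sum_{i<|g|}|g_{[i]}(J)|.
\end{equation}
With another constant, the same estimate holds for the iterates of any fixed $C^2$ diffeomorphism. The next lemma goes back to Schwartz~\cite{Schwartz} and Sullivan~\cite{Sullivan}.

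\begin{lemma}\label{l:Schwartz}
Let $\delta:=\log 2/(2C_0)$. If $S(g,x)\le M$ and $|y-x|\le\delta/M$, then
$$
\Big|\log\frac{g_{[k]}'(y)}{g_{[k]}'(x)}\Big|\le 2C_0M|y-x|\le\log2\qquad\text{for } 0\le k\le|g|.
$$
In particular, $S(g,y)\le 2M$.
\end{lemma}

\begin{proof}
Suppose that the estimate holds for all indices $i<k$ and all such $y$. Then the interval $J$ between $x$ and $y$ satisfies $\sum_{i<k}|g_{[i]}(J)|\le2M|J|$. Now apply~\eqref{e:Denjoy} to $g_{[k]}$.
\end{proof}

\subsection{The minimal set and hyperbolic fixed points}

A group of circle homeomorphisms with no finite orbit has a unique minimal set $\Lambda$, which is either the circle or a Cantor set~\cite[Theorem 2.1.1]{Navas}. Thus $\Lambda$ has no isolated point, and it lies in every nonempty closed invariant set. The following result is due to Sacksteder~\cite{Sacksteder} in the exceptional case and to Ghys in the minimal one; see~\cite{DKN07}.

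\begin{theorem}\label{t:Sack}
Suppose that a finitely generated subgroup of $\Diff^2_+(\Sc)$ either has an exceptional minimal set $\Lambda$, or acts minimally on $\Lambda=\Sc$ with no invariant probability measure. Then it contains an element $\varphi$ such that $\varphi(p)=p$ and $\varphi'(p)<1$ for some $p\in\Lambda$.
\end{theorem}

This applies to $G$, because a group that acts minimally and preserves a probability measure is conjugate to a group of rotations, and so is abelian. We fix $\varphi$ and $p$ from now on. Clearly $E(p)=\infty$, and
\begin{equation}\label{e:E}
E(g(x))=E(x)/g'(x)\qquad\text{for all } g\in G,\ x\in\Sc.
\end{equation}

\begin{lemma}\label{l:unbounded}
For every $x\in\Lambda$, we have $\sup_{g\in G}S(g,x)=\infty$.
\end{lemma}

\begin{proof}
Otherwise $E$ is bounded near $x$, by Lemma~\ref{l:Schwartz}. But $E$ is infinite on the orbit of $p$, which is dense in $\Lambda$.
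\end{proof}

\begin{lemma}\label{l:dense}
Let $x\in\Lambda$ and let $t$ be a letter. The images of $x$ under the words with first letter $t$ are dense in $\Lambda$.
\end{lemma}

\begin{proof}
Consider the limits of sequences $u_n(x)$, where $u_n$ has first letter $t$ and $|u_n|\to\infty$. They form a nonempty closed set. This set is invariant, since multiplying a long word on the left by a letter does not change its first letter. Hence it contains $\Lambda$.
\end{proof}

\section{Proof of the theorem for free groups}

For each letter $s$, define
$$
D_s(x):=\sup\{S(g,x)\mid g\text{ follows }s\},\qquad V_s:=\{x\in\Sc\mid D_s(x)<\infty\}.
$$
Recall that $W_n=\sum_{|g|\le n}w(g,p)$. Here are the precise forms of (A), (B) and (C).

\begin{proposition}\label{p:A}
If no set $V_s$ meets $\Lambda$, there is an integer $L$ such that $W_{Lm}\ge2^m$ for all $m\ge1$.
\end{proposition}

\begin{proposition}\label{p:B}
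Assume that each nontrivial element of $G$ has finitely many fixed points, and that $E$ is finite at some point of $\Lambda$. Then $W_n=O(n^2)$.
\end{proposition}

\begin{proposition}\label{p:C}
If some set $V_s$ meets $\Lambda$, then $E(x)=\infty$ for every $x\in\Lambda$ with trivial stabilizer.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:C2} and of item 1) of the Main Theorem]
Let $x\in\Lambda$ satisfy $E(x)<\infty$. By Propositions~\ref{p:A} and~\ref{p:B}, some $V_s$ meets $\Lambda$. By Proposition~\ref{p:C}, the stabilizer of $x$ is nontrivial. This proves Theorem~\ref{t:C2}.

A nontrivial analytic diffeomorphism has finitely many fixed points. So the theorem applies to the groups of item 1), and the fixed points that it provides are isolated on both sides.
\end{proof}

\subsection{Exponential growth of weights}\label{s:exp}

\begin{proof}[Proof of Proposition~\ref{p:A}]
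Call a finite set of nontrivial words an \emph{antichain} if none of them is a prefix of another. We claim that, for every $x\in\Lambda$ and every letter $s$, there is an antichain $A(x,s)$ of words following $s$ such that
\begin{equation}\label{e:two}
\sum_{h\in A(x,s)}w(h,x)>2 .
\end{equation}

Let $g=s_n\cdots s_1$ follow $s_0:=s$. We argue as in the Abel--Dini theorem on divergent series. For $i<n$,
$$
\frac{S(g_{[i+1]},x)}{S(g_{[i]},x)}=1+\frac{g_{[i+1]}'(x)}{S(g_{[i]},x)}\le1+b\,w(g_{[i]},x),
$$
and therefore $\log S(g,x)\le b\sum_{i<n}w(g_{[i]},x)$. For $0\le i<n$, pick a letter $t_i$ different from $s_i^{-1}$ and $s_{i+1}$. The words $t_ig_{[i]}$ follow $s$ and form an antichain. A letter has weight at least $1/(1+b)$ at every point, so~\eqref{e:super} gives
$$
\sum_{i<n}w(t_ig_{[i]},x)\ge\frac{\log S(g,x)}{b(1+b)}.
$$
Since $x\notin V_s$, we can make the right-hand side larger than $2$. This proves the claim.

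For a given antichain, \eqref{e:two} is an open condition on $x$. As $\Lambda$ is compact, we may assume that all words in all the sets $A(x,s)$ have length at most some $L$. Let $\Gamma_1:=A(p,s)$ for an arbitrary letter $s$, and let
$$
\Gamma_{m+1}:=\{hg\mid g\in\Gamma_m,\ h\in A(g(p),\text{last letter of }g)\}.
$$
By induction, the products in this definition are reduced and pairwise distinct, and they form an antichain. The words of $\Gamma_m$ have length at most $Lm$. By~\eqref{e:super} and~\eqref{e:two}, their total weight at $p$ is at least $2^m$.
\end{proof}

\subsection{A quadratic bound at the hyperbolic fixed point}\label{s:poly}

In this subsection we work under the assumptions of Proposition~\ref{p:B}. Put
$$
\mu(\rho):=\inf\{E(z)\mid |z-p|\le\rho\}.
$$

\begin{lemma}\label{l:near-p}
There are constants $c,C>0$ such that $c/\rho\le\mu(\rho)\le C/\rho$ for all small $\rho>0$. Moreover, the multipliers $h'(p)$ of the nontrivial elements $h$ fixing $p$ are bounded away from $1$.
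\end{lemma}

\begin{proof}
By~\eqref{e:E}, the function $E$ is finite on a dense subset of $\Lambda$. So we can choose $y\ne p$ with $E(y)<\infty$ such that $\varphi'<1$ on the closed interval between $p$ and $y$. The iterates of this interval shrink geometrically, so $\varphi^k$ has uniformly bounded distortion on it. Given a small $\rho$, take the first $k$ with $|\varphi^k(y)-p|\le\rho$. Then $|\varphi^k(y)-p|$ is comparable to $\rho$, and hence so is $(\varphi^k)'(y)$. By~\eqref{e:E}, we get $\mu(\rho)\le E(\varphi^k(y))\le C/\rho$.

Next, let $h\ne\id$ fix $p$. We claim that, for some $c_h>0$,
\begin{equation}\label{e:fund}
E(z)\ge\frac{c_h}{|h(z)-z|}\qquad\text{for all } z\ne p \text{ close to } p.
\end{equation}
Indeed, $p$ is isolated in $\Fix(h)$. Let $U$ be a component of $\Sc\setminus\Fix(h)$ adjacent to $p$, and fix $q\in U$. For $z\in U$, let $J\subset U$ be the closed interval between $z$ and $h(z)$. The intervals $h^j(J)$, $j\in\mathbb{Z}$, cover $U$ and have disjoint interiors. So the distortion of $h^j$ on $J$ is bounded independently of $j$ and $z$. If $h^j(J)$ contains $q$, then its length is bounded below independently of $z$. For this $j$ we get $(h^j)'(z)\ge c_h/|J|$, which proves~\eqref{e:fund}.

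Recall that $E(p)=\infty$. Taking $h=\varphi$ in~\eqref{e:fund} gives $\mu(\rho)\ge c/\rho$. If some $h\neq\id$ fixing $p$ had $h'(p)=1$, then~\eqref{e:fund} would give $\rho\,\mu(\rho)\to\infty$ as $\rho\to0$, contrary to the upper bound. Hence the homomorphism $h\mapsto h'(p)$ is injective on the stabilizer of $p$. This stabilizer is thus an abelian subgroup of a free group, so it is cyclic. The last assertion follows.
\end{proof}

We now come to the main step: two words with similar data at $p$ send $p$ to well-separated points.

\begin{lemma}\label{l:separation}
There is $\eps\in(0,1)$ with the following property. If $u\ne v$ are elements of $G$ such that
$$
\Big|\log\frac{v'(p)}{u'(p)}\Big|\le\eps\qquad\text{and}\qquad\Big|\log\frac{S(v,p)}{S(u,p)}\Big|\le\eps,
$$
then $|v(p)-u(p)|\ge\eps\,w(u,p)$.
\end{lemma}

\begin{proof}
Suppose that for each $n\ge2$ there is a counterexample $u_n,v_n$ with $\eps=1/n$. Put $f_n:=u_n^{-1}v_n\ne\id$ and $M_n:=S(u_n,p)\ge1$.

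Consider any sequence $z_n=p+o(1/M_n)$. By Lemma~\ref{l:Schwartz}, we have $v_n'(z_n)/v_n'(p)\to1$ and, for large $n$,
$$
|v_n(z_n)-u_n(p)|\le2v_n'(p)\,|z_n-p|+\frac{w(u_n,p)}{n}=o\Big(\frac{u_n'(p)}{M_n}\Big).
$$
Since $u_n'\ge u_n'(p)/2$ within distance $\delta/M_n$ of $p$, it follows that $f_n(z_n)=p+o(1/M_n)$. Applying Lemma~\ref{l:Schwartz} to $u_n$ at this point, we obtain
\begin{equation}\label{e:der1}
f_n'(z_n)=\frac{v_n'(z_n)}{u_n'(f_n(z_n))}\longrightarrow1 .
\end{equation}

In particular, $d_n:=f_n(p)-p=o(1/M_n)$ and $f_n'(p)\to1$. By Lemma~\ref{l:near-p}, we have $d_n\ne0$ for large $n$. In the coordinate $\zeta=(z-p)/d_n$, the map $f_n$ sends $0$ to $1$, and by~\eqref{e:der1} its derivative tends to $1$ uniformly on bounded sets. So it converges in the $C^1$ topology, on bounded sets, to the translation $\zeta\mapsto\zeta+1$.

Fix an integer $N>2C/c$. For large $n$, every point with $|\zeta|\le N$ is sent into $\{|\zeta|\le1\}$ by some $f_n^j$ with $|j|\le N$, and with derivative at least $1/2$. By~\eqref{e:E} and Lemma~\ref{l:near-p},
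$$
\frac{c}{|d_n|}\le\mu(|d_n|)\le2\,\mu(N|d_n|)\le\frac{2C}{N|d_n|},
$$
which contradicts the choice of $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:B}]
If $|g|\le n$, then both $\log g'(p)$ and $\log S(g,p)$ have absolute value at most $n\log(1+b)$. Divide these words into $O(n^2)$ classes, in each of which both quantities vary by at most $\eps$. By Lemma~\ref{l:separation}, the intervals
$$
\big[\,g(p),\ g(p)+\eps\,w(g,p)\big)
$$
associated with the words of one class are pairwise disjoint. Each class therefore has total weight at most $1/\eps$.
\end{proof}

\subsection{Bounded sums and first returns}\label{s:returns}

We turn to Proposition~\ref{p:C}, and assume until the end of this section that some $V_s$ meets $\Lambda$.

\begin{lemma}\label{l:pingpong}
For every letter $s$:
\begin{enumerate}
\item the set $V_s$ is open, and $D_s$ is bounded on its compact subsets;
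\item if $g$ follows $s$ and has last letter $t$, then $g(V_s)\subset V_t$;
\item the set $V_s\cap\Lambda$ is disjoint from $V_t$ for $t\ne s$, and also from $s(V_{s^{-1}})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1) follows from Lemma~\ref{l:Schwartz}, and item 2) from the first inequality in~\eqref{e:chain}. A word that does not follow $s$ has the form $hs^{-1}$, where $h$ follows $s^{-1}$, and it follows every letter $t\ne s$. So if $x\in V_s$ lies in $V_t$ or in $s(V_{s^{-1}})$, then $S(\cdot,x)$ is bounded on $G$; in the latter case, use the second inequality in~\eqref{e:chain}. By Lemma~\ref{l:unbounded}, such a point is not in $\Lambda$.
\end{proof}

A connected component of $V_s$ that meets $\Lambda$ will be called a \emph{piece} with \emph{label}~$s$. It is an open interval with two distinct endpoints, because for $t\ne s^{\pm1}$ it misses the set $V_t\cap\Lambda$, which is nonempty by item 2) and hence infinite.

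Say that a family of open intervals is \emph{$\Lambda$-disjoint} if each of them meets $\Lambda$ and no two share a point of $\Lambda$. Among three intervals with a common point, one lies in the union of the other two. So no point belongs to three members of a $\Lambda$-disjoint family, and \emph{the total length of such a family is at most $2$}. By item 3), the pieces form such a family.

Fix a piece $I$ with label $s$.

\begin{definition}
A \emph{return} is a nontrivial word $r$ following $s$ such that $r(I)\cap I\cap\Lambda\ne\emptyset$. It is a \emph{first return} if no shorter prefix of it is a return. A word following $s$ is \emph{transient} if none of its prefixes, itself included, is a return.
\end{definition}

By Lemma~\ref{l:pingpong}, a return $r$ has last letter $s$ and maps $I$ into $V_s$, so that $r(I)\subset I$. Every word following $s$ is either transient or a reduced product $hr$, where $r$ is a first return and $h$ follows $s$.

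\begin{lemma}\label{l:nested}
Let $g\ne h$ follow $s$, with $|h|\le|g|$. If $g(I)\cap h(I)\cap\Lambda\ne\emptyset$, then $g$ is a reduced product $hr$, where $r$ is a return. Consequently, the images of $I$ under transient words are $\Lambda$-disjoint, and so are its images under first returns.
\end{lemma}

\begin{proof}
If $h=\id$, then $g$ is a return. Otherwise $g$ and $h$ have the same last letter, by Lemma~\ref{l:pingpong}. Delete it from both words and argue by induction.
\end{proof}

Suppose that $g$ is transient or a first return. All its shorter prefixes are transient, so $\sum_{i<|g|}|g_{[i]}(I)|\le2$. By~\eqref{e:Denjoy}, for all $x\in\overline I$,
\begin{equation}\label{e:transient}
g'(x)\le e^{2C_0}\frac{|g(I)|}{|I|}\qquad\text{and}\qquad S(g,x)\le C_I:=\frac{3e^{2C_0}}{|I|},
\end{equation}
where the second bound is obtained by summing the first over the prefixes of $g$.

\begin{lemma}\label{l:ends}
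Each endpoint $a$ of $I$ is fixed by a unique first return $r$, and $r'(a)\ge1$.
\end{lemma}

\begin{proof}
Suppose that a first return $r$ fixes an endpoint $e$ of $I$, and pick $z\in r(I)\cap\Lambda$. By Lemma~\ref{l:nested}, the image of $I$ under any other first return neither contains $z$ nor lies inside $r(I)$. So $z$ separates it from $e$ in $\overline I$. In particular, no other first return fixes $e$.

Call a first return $r$ \emph{large} if it fixes an endpoint of $I$ or if $\max_{\overline I}r'>1/2$, and \emph{small} otherwise. The intervals $r(I)$ have finite total length, so by~\eqref{e:transient} only finitely many first returns are large. Let $X\subset\overline I$ be the closure of the union of the intervals $r(I)$ with $r$ small. By the previous paragraph, $X$ contains no endpoint of $I$ that is fixed by a first return. Hence $r(X)$ is a compact subset of $I$ for each large $r$.

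Assume now that no first return $r$ satisfies $r(a)=a$ and $r'(a)\ge1$. Let $r$ be a first return and $x\in X\cup\{a\}$. There are three possibilities:
\begin{itemize}
\item $r$ is small, and then $r(x)\in X$ and $r'(x)\le1/2$;
\item $r$ is the first return fixing $a$, and $x=a$, so that $r(x)=a$ and $r'(x)<1$;
\item $r$ is large, and $r(x)$ lies in a compact subset of $I$ that depends neither on $r$ nor on $x$.
\end{itemize}
Let $T_n<\infty$ be the supremum of $S(g,x)$ over $x\in X\cup\{a\}$ and over the words $g$ of length at most $n$ following $s$. If such a word is not transient, write it as $hr$ with $r$ a first return. By~\eqref{e:chain} and~\eqref{e:transient},
$$
S(g,x)\le C_I+r'(x)\,S(h,r(x)).
$$
In the first two cases above, the last term is at most $\theta T_n$ for a constant $\theta<1$. In the third case it is at most a constant $B$, by Lemma~\ref{l:pingpong}.1). Thus $T_n\le C_I+B+\theta T_n$, and $T_n$ is bounded independently of $n$. So $a\in V_s$, which is impossible since $I$ is a component of $V_s$.
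\end{proof}

We denote by $r_-$ and $r_+$ the first returns that fix the left and the right endpoint of $I$, respectively.

\begin{lemma}\label{l:shrink}
For every first return $r$, the interior $J$ of $\bigcap_{k\ge0}r^k(I)$ does not meet $\Lambda$. In particular $r(I)\ne I$, and hence $r_-\ne r_+$.
\end{lemma}

\begin{proof}
Note that $r(J)=J$. Fix $x\in I\cap\Lambda$, and a letter $t$ different from $s^{-1}$ and from the first letter of $r$. If $J$ meets $\Lambda$, then by Lemma~\ref{l:dense} there is a shortest word $g$ with first letter $t$ such that $g(x)\in J$. We have $g\ne r$ and $g(x)\in g(I)\cap r(I)\cap\Lambda$. As no shorter prefix of $r$ is a return, Lemma~\ref{l:nested} shows that $g$ is a reduced product $rh$ with $h\ne\id$. But then $h$ has first letter $t$ and $h(x)\in J$, which contradicts the choice of $g$.
\end{proof}

\begin{lemma}\label{l:finite}
The number of pieces is finite.
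\end{lemma}

\begin{proof}
Let $I$ be a piece with label $s$ and right endpoint $a$. Write $r=r_+=s_n\cdots s_1$, and let $I_i$ be the piece containing $r_{[i]}(I)$. Then $I_0=I_n=I$, and $I_i\ne I$ for $0<i<n$. For $i\ge1$, the label of $I_i$ is $s_i$, and $s_i(I_{i-1})\subset I_i$. The point $r_{[i]}(a)$ is not in $I_i$, for otherwise $a=r(a)$ would be in $I$. So it is the right endpoint of $I_i$.

Distinct pieces have distinct right endpoints, by $\Lambda$-disjointness. We can thus define a map $\Phi_+$ on the set of pieces by letting $\Phi_+(I)$ be the piece with right endpoint $s^{-1}(a)$, namely $I_{n-1}$. The same rule gives $\Phi_+(I_i)=I_{i-1}$. Hence the pieces are partitioned into finite $\Phi_+$-cycles. The cycle of $I$ consists of the $n$ distinct pieces $I_0,\dots,I_{n-1}$, so its total length is at least $\sum_{i<n}|r_{[i]}(I)|$. In the same way, the left endpoints and the words $r_-$ give a partition into $\Phi_-$-cycles.

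Let $\hat I$ be the convex hull of $I\cap\Lambda$ in $I$. The intervals $r_-(I)$ and $r_+(I)$ are $\Lambda$-disjoint and lie at opposite ends of $I$. So $r_-(\hat I)$ and $r_+(\hat I)$ are disjoint subintervals of $\hat I$. One of the two maps $r_\pm$ therefore has derivative at most $1/2$ somewhere in $I$, whereas its derivative at the endpoint it fixes is at least $1$. By~\eqref{e:Denjoy}, the corresponding cycle of $I$ has total length at least $\log2/C_0$.

Since the total length of all the pieces is at most $2$, each of the two partitions has only finitely many cycles of this size. Every piece belongs to one of them.
\end{proof}

\subsection{Expansion at points with trivial stabilizer}\label{s:expand}

\begin{proof}[Proof of Proposition~\ref{p:C}]
By Lemmas~\ref{l:dense} and~\ref{l:pingpong}.2), the pieces cover a dense subset of $\Lambda$. As there are finitely many of them, each point of $\Lambda$ either lies in a piece or is an endpoint of one. Endpoints have nontrivial stabilizers, by Lemma~\ref{l:ends}. So if $x\in\Lambda$ has trivial stabilizer, its whole orbit is covered by the pieces. Define $x_0:=x$ and
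$$
x_{n+1}:=s_n^{-1}(x_n),\qquad\text{where $s_n$ is the unique letter with } x_n\in V_{s_n}.
$$
By Lemma~\ref{l:pingpong}.3), we have $s_{n+1}\ne s_n^{-1}$ for all $n$.

For each piece $I$, the set $K_I:=I\setminus\big(r_-^2(I)\cup r_+^2(I)\big)$ is a compact subset of $I$. We claim that $x_n\in\bigcup_IK_I$ for infinitely many $n$. Suppose that $x_n\in I\setminus K_I$, so that $x_n\in r^2(I)$ with $r=r_-$ or $r=r_+$. The interval $\bigcap_kr^k(I)$ does not contain $x_n$, because its interior misses $\Lambda$ by Lemma~\ref{l:shrink} and its endpoints are fixed by $r$. Hence $x_n=r^k(y)$ for some $k\ge1$ and some $y\in\Lambda\cap r(I)\setminus r^2(I)$. Since $r_-(I)$ and $r_+(I)$ are $\Lambda$-disjoint, $y$ belongs to $K_I$. By Lemma~\ref{l:pingpong}.2), the steps that follow $x_n$ remove the letters of $r^k$ one at a time. Thus $y=x_{n+k|r|}$, and the claim is proved.

The word $u_n:=s_0s_1\cdots s_{n-1}$ is reduced, follows $s_n$, and sends $x_n$ to $x$. Put $\lambda_n:=(u_n^{-1})'(x)$, so that $\lambda_0=1$. The prefixes of $u_n$ are the words $u_i^{-1}u_n$, $0\le i\le n$, and their derivatives at $x_n$ are $\lambda_i/\lambda_n$. Therefore
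\begin{equation}\label{e:last}
\frac{\lambda_0+\lambda_1+\dots+\lambda_n}{\lambda_n}=S(u_n,x_n)\le D_{s_n}(x_n).
\end{equation}
By the claim and Lemma~\ref{l:pingpong}.1), the right-hand side is at most some constant $M$ for infinitely many $n$. For these $n$ we have $\lambda_n\ge1/M$, so the series $\sum\lambda_i$ diverges. Using~\eqref{e:last} again, we see that $\lambda_n\to\infty$ along the same indices. Hence $E(x)=\infty$.
\end{proof}

\section{Groups with an exceptional minimal set}\label{s:exceptional}

Theorem~\ref{t:C2} already covers free groups with an exceptional minimal set. As in~\cite{DKN}, the general case reduces to this one by the following result.

\begin{theorem}[Ghys~\cite{Ghys87}]\label{t:Ghys}
A finitely generated subgroup of $\Diff^\omega_+(\Sc)$ with an exceptional minimal set contains a free subgroup of finite index.
\end{theorem}

\begin{proof}[Proof of item 2) of the Main Theorem]
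Let $H$ be a free subgroup of finite index in $G$. Replacing it by the intersection of its conjugates, we may assume that it is normal. Like $G$, it is finitely generated and has no finite orbit. Its unique minimal set is contained in $\Lambda$ and is $G$-invariant by normality, so it equals $\Lambda$. By Theorem~\ref{t:Sack}, some nontrivial element of $H$ has a fixed point. As $H$ has no finite orbit, it cannot be cyclic, so its rank is at least $2$.

A point of $\Lambda$ that is non-expandable for $G$ is also non-expandable for $H$. By Theorem~\ref{t:C2}, it is fixed by a nontrivial element of $H$, and by analyticity it is an isolated fixed point of that element. This is property $(\Lambda\star)$.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{pingpong} J.~Alonso, S.~Alvarez, D.~Malicet, C.~Meni\~no Cot\'on, M.~Triestino. Ping-pong partitions and locally discrete groups of real-analytic circle diffeomorphisms, I: Construction. \emph{J. Comb. Algebra} \textbf{8} (2024), 57--109.

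\bibitem{ends} S.~Alvarez, D.~Filimonov, V.~Kleptsyn, D.~Malicet, C.~Meni\~no Cot\'on, A.~Navas, M.~Triestino. Groups with infinitely many ends acting analytically on the circle. \emph{J. Topol.} \textbf{12} (2019); arXiv:1506.03839.

\bibitem{Cz} K.~Czudek. Ergodicity of $C^2$ minimal actions of Thompson group $T$ on the circle. Preprint, arXiv:2605.21761.

\bibitem{Deroin} B.~Deroin. The Poisson boundary of a locally discrete group of diffeomorphisms of the circle. \emph{Ergodic Theory Dynam. Systems} \textbf{33} (2013); arXiv:1103.0998.

\bibitem{DKN07} B.~Deroin, V.~Kleptsyn, A.~Navas. Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire. \emph{Acta Math.} \textbf{199} (2007), 199--262.

\bibitem{DKN09} B.~Deroin, V.~Kleptsyn, A.~Navas. On the question of ergodicity for minimal group actions on the circle. \emph{Mosc. Math. J.} \textbf{9} (2009), 263--303.

\bibitem{DKN} B.~Deroin, V.~Kleptsyn, A.~Navas. On the ergodic theory of free group actions by real-analytic circle diffeomorphisms. \emph{Invent. Math.} \textbf{212} (2018), 731--779; arXiv:1312.4133.

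\bibitem{FK} D.~Filimonov, V.~Kleptsyn. One-end finitely presented groups acting on the circle. \emph{Nonlinearity} \textbf{27} (2014), 1205--1223.

\bibitem{Ghys87} \'E.~Ghys. Classe d'Euler et minimal exceptionnel. \emph{Topology} \textbf{26} (1987), 93--105.

\bibitem{Ghys93} \'E.~Ghys. Sur les groupes engendr\'es par des diff\'eomorphismes proches de l'identit\'e. \emph{Bol. Soc. Brasil. Mat.} \textbf{24} (1993), 137--178.

\bibitem{HJX} W.~He, Y.~Jiao, D.~Xu. Dimension theory of group actions by circle diffeomorphisms II: Minimal sets. With an appendix joint with W.~Yang. Preprint, arXiv:2304.08372.

\bibitem{Nakai} I.~Nakai. Separatrices for non solvable dynamics on $(\mathbb{C},0)$. \emph{Ann. Inst. Fourier} \textbf{44} (1994), 569--599.

\bibitem{Navas} A.~Navas. \emph{Groups of Circle Diffeomorphisms}. University of Chicago Press, 2011.

\bibitem{Rebelo} J.~Rebelo. Ergodicity and rigidity for certain subgroups of $\Diff^\omega(S^1)$. \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{32} (1999), 433--453.

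\bibitem{Sacksteder} R.~Sacksteder. Foliations and pseudogroups. \emph{Amer. J. Math.} \textbf{87} (1965), 79--102.

\bibitem{Schwartz} A.~J.~Schwartz. A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds. \emph{Amer. J. Math.} \textbf{85} (1963), 453--458.

\bibitem{Sullivan} D.~Sullivan. Conformal dynamical systems. In \emph{Geometric Dynamics}, Lecture Notes in Math. \textbf{1007}, Springer, 1983, 725--752.

\end{thebibliography}
\end{small}

\end{document}
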